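# The maximal rate and minimal delay of complex orthogonal designs with linear processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 2003 conjecture of Wang and Xia: a complex orthogonal space-time block code for $2m-1$ or $2m$ antennas has rate at most $(m+1)/(2m)$, even with arbitrary linear processing and unequal column weights. We determine all delays at which this rate is attained. We show that the optimal equal-weight code of a given size is unique up to changes of basis. We also prove that every equal-weight code of rate at least $1/2$ has delay exponential in the number of antennas.

## 1. Introduction

Guo and Xia [1] study the tradeoff between rate and decoding complexity for full-diversity space-time codes. At one end of that tradeoff are the orthogonal codes, for which symbol-by-symbol decoding is already maximum-likelihood decoding. They motivate going beyond these codes by a conjectured ceiling on their rate. We prove that conjecture.

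**Definition.** A *design* with $n$ antennas, delay $p$ and $r\ge1$ real variables is an $\mathbb R$-linear map $X:\mathbb R^r\to\mathbb C^{p\times n}$ such that, for every $x\neq0$, the columns of $X(x)$ are nonzero and pairwise orthogonal. Its *rate* is $R=r/(2p)$. It has *equal weights* if $X(x)^*X(x)=|x|^2I$.

This includes the *generalized complex orthogonal designs* of [2, 3]. Their entries are arbitrary linear combinations of $z_1,\bar z_1,\dots,z_k,\bar z_k$ ("linear processing"), and $X^*X$ is diagonal with entries $\sum_i w_{ai}|z_i|^2$, where $w_{ai}>0$. For these designs $R=k/p$.

Throughout, put
$$m=\lceil n/2\rceil,\qquad p_0(n)=\begin{cases}2\binom{2m}{m-1}& n\equiv2 \pmod 4,\\[2pt] \binom{2m}{m-1}&\text{otherwise.}\end{cases}$$

### Previous results

The maximal rate and minimal delay problems go back to Tarokh, Jafarkhani and Calderbank [2].

*Without linear processing*, all entries are $0$, $\pm z_i$ or $\pm\bar z_i$, and both problems are solved.

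- Liang [4] proved that the maximal rate is $(m+1)/(2m)$. See [5] for coefficients of modulus one.
- Adams, Karst, Pollack and Murugan [6, 7] proved that this rate forces $p\ge p_0(n)$.
- Equal-weight designs with this rate and with $p=p_0(n)$ exist for every $n$ [4, 8].
- Li and Kan [9] proved that these optimal designs are unique.

The upper bound and uniqueness proofs count patterns of entries, so they do not apply with linear processing.

*With linear processing*, Wang and Xia [3] proved for $n\ge3$ that $R\le3/4$ with equal weights and $R\le 4/5$ for generalized designs. They conjectured that $R\le(m+1)/(2m)$. To my knowledge their bounds have not been improved; see the accounts in [9, 10, 11].

*At rate $1/2$*, equal-weight designs with delay $O(2^{n/2})$ exist [2, 10]. Exponential lower bounds were known for restricted classes without linear processing, such as balanced designs (see [11]).

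### New results

**Theorem 1 (the Wang–Xia conjecture).** Every design satisfies $R\le\dfrac{m+1}{2m}$.

**Theorem 2 (delay at the maximal rate).** A design with $n$ antennas, rate $(m+1)/(2m)$ and delay $p$ exists if and only if $p_0(n)$ divides $p$.

**Theorem 3 (uniqueness).** Let $X$ and $X'$ be equal-weight designs of rate $(m+1)/(2m)$ with the same $n$ and $p$. Then $X'(x)=UX(Ox)$ for some unitary matrix $U$ and real orthogonal matrix $O$.

So, up to these changes of basis, every optimal equal-weight design is a stack of copies of the design of [4, 8].

**Theorem 4 (delay near rate one half).** Let $\varepsilon\ge0$. An equal-weight design with $R\ge\frac12-\varepsilon$ satisfies
$$\ln(2p)\ \ge\ 2^{-11}\left\lfloor\frac1{256\,(\varepsilon+1/n)}\right\rfloor .$$

Hence the least delay of an equal-weight design of rate at least $1/2$ is $2^{\Theta(n)}$. Delay polynomial in $n$ forces $R\le\frac12-\Omega(1/\log n)$ for large $n$. The constants in Theorem 4 are not optimized, and we do not determine the best exponent.

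## 2. Proof of Theorem 1

Write column $a$ of $X(x)$ as $B_ax$, where $B_a\in\mathbb C^{p\times r}$ and $a\in[n]=\{1,\dots,n\}$. Put $C_a=\overline{B_a}$, $V=\mathbb C^r$ and $\langle u,v\rangle=u^*v$.

For $a\ne b$ we have $x^TB_a^*B_bx=0$ for all real $x$. So $B_a^*B_b$ is skew-symmetric. Its transpose is $C_b^*C_a$, and therefore
$$\langle B_a\xi,B_b\eta\rangle+\langle C_b\xi,C_a\eta\rangle=0\qquad(a\ne b;\ \xi,\eta\in V).\tag{1}$$

Let $K_a=\ker B_a$ and $L_a=\ker C_a=\overline{K_a}$. The space $K_a\cap L_a$ is closed under conjugation and contains no nonzero real vector. Hence
$$K_a\cap L_a=0.\tag{2}$$

We now use the column indices $1,\dots,n$ as interpolation nodes. For integers $s,t\ge1$, consider tuples $(\phi_a,\psi_a)_{a\in[n]}$ of $\mathbb C^p$-valued polynomials in one variable, with $\deg\phi_a<s$ and $\deg\psi_a<t$. Let $\mathcal S$ be the vector space of those tuples such that for all $a\ne b$ there is a vector $\xi_{ab}\in V$ with
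$$\phi_a(b)=B_a\xi_{ab},\qquad \psi_b(a)=C_b\xi_{ab}.\tag{3}$$
We bound $\dim\mathcal S$ from above using (1), and from below using (2).

**Lemma 5.** $\dim\mathcal S\le\left[\binom{s+1}2+\binom{t+1}2\right]p$.

*Proof.* Take a tuple in $\mathcal S$. By (1) and (3),
$$\langle\phi_a(b),\phi_b(a)\rangle+\langle\psi_b(a),\psi_a(b)\rangle=0\qquad(a\ne b).\tag{4}$$
Write $\phi_a(y)=\sum_{i<s}\phi_{a,i}\,y^i$, and define
$$\Phi_{ki}=\sum_a a^k\phi_{a,i}\in\mathbb C^p\qquad(0\le i,k<s).$$
Define $\Psi_{ki}$ for $0\le i,k<t$ from the $\psi_a$ in the same way. Summing the left side of (4) over all $a,b$, including $a=b$, gives
$$\sum_{i,k}\langle\Phi_{ki},\Phi_{ik}\rangle+\sum_{i,k}\langle\Psi_{ki},\Psi_{ik}\rangle=\sum_a\bigl(|\phi_a(a)|^2+|\psi_a(a)|^2\bigr).\tag{5}$$

Let $\mathcal S_0\subseteq\mathcal S$ be the subspace on which $\Phi_{ki}=-\Phi_{ik}$ and $\Psi_{ki}=-\Psi_{ik}$ for all $i,k$. It is defined by $\left[\binom{s+1}2+\binom{t+1}2\right]p$ linear equations. So it suffices to prove $\mathcal S_0=0$.

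On $\mathcal S_0$ the left side of (5) equals $-\sum|\Phi_{ki}|^2-\sum|\Psi_{ki}|^2$. Hence $\Phi=0$, $\Psi=0$, and $\phi_a(a)=\psi_a(a)=0$ for all $a$. Write
$$\phi_a(y)=(y-a)\tilde\phi_a(y),\qquad\psi_b(z)=(b-z)\tilde\psi_b(z).$$
The tuple $(\tilde\phi_a,\tilde\psi_a)$ lies in $\mathcal S$, with the vectors $\xi_{ab}/(b-a)$ in (3).

Put $f_k=\sum_aa^k\tilde\phi_a$. The equation $\Phi=0$ says that $f_{k+1}=yf_k$ for $0\le k<s$. Thus $f_s=y^sf_0$. Since $\deg f_s<s$, we get $f_0=\dots=f_s=0$. The same argument applies to $\tilde\psi$. So the new tuple again lies in $\mathcal S_0$.

A nonzero element of $\mathcal S_0$ would therefore give a nonzero element of smaller degree, and so on without end. Hence $\mathcal S_0=0$. ∎

Let $\pi(y)=\prod_{a=1}^n(y-a)$. Let $\mathcal N$ be the $\mathbb C[y,z]$-module of $V$-valued polynomials $F(y,z)$ such that
$$B_aF(y,a)\equiv0\quad\text{and}\quad C_aF(a,z)\equiv0\qquad\text{for all }a\in[n].$$

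**Lemma 6.** Let $F\in\mathcal N$. Then $\pi(y)$ divides $F(y,y)$. If $F(y,y)\equiv0$, then $F/(y-z)\in\mathcal N$. Consequently $\mathcal N$ has no nonzero element of total degree less than $n$.

*Proof.* We have $F(a,a)\in K_a\cap L_a=0$, which gives the first claim. If $F=(y-z)F_1$, cancel $y-a$ and $a-z$ in the defining identities to get $F_1\in\mathcal N$. The last claim follows from the first two by descent on the degree. ∎

*Proof of Theorem 1.* From now on take $s=m$ and $t=n+1-m$. The $V$-valued polynomials $F$ with $\deg_yF<s$ and $\deg_zF<t$ form a space of dimension $str$. Map this space to $\mathcal S$ by
$$\phi_a(y)=B_aF(y,a),\qquad\psi_b(z)=C_bF(b,z).$$
Condition (3) holds with $\xi_{ab}=F(b,a)$. An element of the kernel lies in $\mathcal N$ and has total degree at most $s+t-2=n-1$. So the map is injective, and
$$str\le\dim\mathcal S\le\left[\tbinom{s+1}2+\tbinom{t+1}2\right]p.\tag{6}$$
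For $n=2m-1$ this reads $m^2r\le m(m+1)p$. For $n=2m$ it reads $m(m+1)r\le(m+1)^2p$. In both cases $mr\le(m+1)p$. ∎

## 3. Proof of Theorem 2

Stacking copies of the designs of [4, 8], in independent variables, gives every multiple of $p_0(n)$. For the converse, assume throughout this section that $mr=(m+1)p$. Then $\dim\mathcal S=str$ by (6).

For $J\subseteq[n]$ put
$$V_J=\bigcap_{a\in J}K_a\ \cap\ \bigcap_{a\notin J}L_a .$$
Note that $\overline{V_J}=V_{J^c}$.

### 3.1 A decomposition of $V$

**Proposition 7.** We have $V=\bigoplus_JV_J$, and $V_J=0$ unless $|J|\in\{m,n-m\}$.

*Proof.*

**Step 1: a basis of $\mathcal N$.** Consider the $V$-valued polynomials $F$ with $\deg_yF\le s$, $\deg_zF\le t$ and $F(a,a)=0$ for all $a$. They form a space of dimension at least $((s+1)(t+1)-n)r=(st+2)r$. Map it to $\mathcal S$ by
$$\phi_a(y)=\frac{B_aF(y,a)}{y-a},\qquad\psi_b(z)=\frac{C_bF(b,z)}{b-z},\qquad \xi_{ab}=\frac{F(b,a)}{b-a}.$$
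The kernel $\mathcal N_0\subseteq\mathcal N$ has dimension at least $2r$.

For $F\in\mathcal N_0$ we can write $F(y,y)=\pi(y)(\xi_0+y\xi_1)$. The map $F\mapsto(\xi_0,\xi_1)\in V^2$ is injective. Indeed, if $F(y,y)\equiv0$, then $F/(y-z)\in\mathcal N$ has total degree at most $s+t-2<n$. By the dimension count, the map is bijective.

So there are $r\times r$ matrix polynomials $G$ and $\hat G$, with columns in $\mathcal N_0$, such that
$$G(y,y)=\pi(y)I,\qquad \hat G(y,y)=y\pi(y)I.$$

Every nonzero $F\in\mathcal N$ has the form $F=G\nu$, where $\nu$ is a polynomial vector of total degree at most $\deg F-n$. To see this, write $F(y,y)=\pi(y)\mu(y)$ and apply induction on the degree to $(F-G\mu(y))/(y-z)\in\mathcal N$.

**Step 2: leading coefficients.** The coefficient of $y^sz^t$ in $G$ is zero. So $G$ has total degree $n$, and its top homogeneous part is
$$y^{s-1}z^{t-1}(zQ_1+yQ_2),\qquad Q_1+Q_2=I.$$
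The top part of $\hat G$ is $y^sz^tI$. By Step 1 there are constant matrices $\nu_1,\nu_2$ with
$$yzI=(zQ_1+yQ_2)(y\nu_1+z\nu_2).$$
This gives $Q_2\nu_1=0$, $Q_1\nu_2=0$ and $\nu_1+\nu_2=I$. Hence $Q_1=Q_1\nu_1=\nu_1$ and $Q_2Q_1=0$. So $Q_1$ and $Q_2$ are complementary idempotents. We deduce the following.

$(\ast)$ *Let $0\ne F\in\mathcal N$. If $\deg_zF<t$, then $F(y,y)$ is nonzero and its leading coefficient lies in $\ker Q_1$. If $\deg_yF<s$, the same holds with $\ker Q_2$.*

Indeed, by Step 1 the top part of $F$ is $y^{s-1}z^{t-1}(zQ_1+yQ_2)\nu$ for some homogeneous $\nu$. If $\deg_zF<t$, this must be a single nonzero term $y^dz^{t-1}\zeta$. Its image under $Q_1$ is divisible by $z^t$, so $Q_1\zeta=0$. The other case is symmetric.

**Step 3: commuting projections.** Subscripts $y,z$ on $G$ denote partial derivatives. Put $A_1(y)=G_y(y,y)$ and $A_2(y)=G_z(y,y)$. Then $A_1+A_2=\pi'I$, so $A_1(y)$ commutes with $A_2(y)$. The matrices
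$$M_1=\pi(y)G_y-GA_1(y),\qquad M_2=\pi(z)G_z-GA_2(z)$$
have columns in $\mathcal N$ and vanish when $y=z$.

Write $M_i=(y-z)F_i$. Then $F_1$ and $F_2$ have columns in $\mathcal N$, with $\deg_zF_1<t$ and $\deg_yF_2<s$. On the diagonal $y=z$,
$$-F_1=\partial_zM_1=\pi G_{yz}-A_2A_1=\pi G_{yz}-A_1A_2=\partial_yM_2=F_2 .$$
Since $\ker Q_1\cap\ker Q_2=0$, applying $(\ast)$ column by column gives $F_1=F_2=0$. Thus
$$\pi(y)G_y=GA_1(y),\qquad \pi(z)G_z=GA_2(z).$$

Computing $\pi(y)\pi(z)G_{yz}$ in two ways gives $GA_2(z)A_1(y)=GA_1(y)A_2(z)$. As $\det G\not\equiv0$, all values of $A_1$ commute with one another.

Let $P_a=A_1(a)/\pi'(a)$. Differentiating $B_aG(y,a)\equiv0$ and $C_aG(a,z)\equiv0$ gives $B_aP_a=0$ and $C_a(I-P_a)=0$. By (2), $V=K_a\oplus L_a$, and $P_a$ is the projection onto $K_a$ along $L_a$. The $P_a$ commute, so $V=\bigoplus_JV_J$.

**Step 4: the sizes of the sets.** Let $0\ne\xi\in V_J$. The polynomial
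$$\prod_{a\in J}(y-a)\prod_{a\notin J}(z-a)\,\xi$$
lies in $\mathcal N$, has total degree $n$, and agrees with $G\xi$ on the diagonal. By Lemma 6 it equals $G\xi$. Hence $|J|\le s=m$. Conjugation gives $|J^c|\le m$. ∎

### 3.2 The summands have equal dimension

The next argument is a subspace version of Liang's count [4], arranged like Lubell's proof of Sperner's theorem.

For $S\subseteq[n]$ let
$$L_S=\bigcap_{a\in S}L_a=\bigoplus_{J\cap S=\emptyset}V_J.$$
Fix an ordering $a_1,\dots,a_n$ of $[n]$. Put $S_k=\{a_1,\dots,a_k\}$ and $W_k=B_{a_k}L_{S_k}$. By (2), $\dim W_k=\dim L_{S_k}$. By (1), $W_k$ is orthogonal to $\operatorname{im}B_{a_i}$ for every $i<k$. So the $W_k$ are pairwise orthogonal, and
$$p\ge\sum_{k=1}^n\dim L_{S_k}.\tag{7}$$

In a uniformly random ordering, the expected number of indices that precede all elements of $J$ is $(n-|J|)/(|J|+1)$. The right side of (7) therefore has average
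$$\sum_J\frac{n-|J|}{|J|+1}\dim V_J=\frac m{m+1}\,r=p.$$
For even $n$, the first equality follows directly from Proposition 7. For odd $n$, conjugation shows that the sizes $m-1$ and $m$ each carry dimension $r/2$, and $\frac12\bigl(1+\frac{m-1}{m+1}\bigr)=\frac m{m+1}$.

So (7) is always an equality, and
$$\mathbb C^p=W_1\oplus\dots\oplus W_n\quad\text{orthogonally, for every ordering.}\tag{8}$$

Exchanging $a_k$ and $a_{k+1}$ changes only one term of (7). Hence $\dim L_S$ depends only on $|S|$. By Möbius inversion, $\dim V_J$ depends only on $|J|$. By conjugation, it takes a single value $\alpha$ on all $J$ with $|J|\in\{m,n-m\}$. For either parity of $n$ there are $\binom{2m}m$ such sets. Therefore
$$r=\alpha\binom{2m}m,\qquad p=\alpha\binom{2m}{m-1}.\tag{9}$$

We record one more consequence for Section 4: *the orthogonal projections $\Pi_a$ onto $\operatorname{im}B_a$ commute.* Take $a_1=a$ and $a_2=b$ in (8). Then $W_1=\operatorname{im}B_a$ and $W_2\subseteq\operatorname{im}B_b\subseteq W_1\oplus W_2$. So $\operatorname{im}B_b$ is invariant under $\Pi_a$.

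### 3.3 The factor two

It remains to show that $\alpha m$ is even when $n=2m$.

Let $|D|=m+1$ and $a\in D$. Choose an ordering that starts with the $m-1$ elements of $D^c$, followed by $a$. Then $W_m=B_aV_{D\setminus\{a\}}$, and $W_k=0$ for $k>m$. By (8), the space $B_aV_{D\setminus\{a\}}$ does not depend on $a\in D$.

Call two $m$-sets *adjacent* if $J'=(J\setminus\{b\})\cup\{a\}$ with $b\in J$ and $a\notin J$. For such a pair there is thus a unique isomorphism $T_{J,J'}:V_J\to V_{J'}$ with
$$B_bT_{J,J'}\xi=B_a\xi .$$
Choose bases of the spaces $V_J$ so that the bases of $V_J$ and $V_{J^c}$ are conjugate. Let $\theta(J,J')=\det T_{J,J'}/|\det T_{J,J'}|$. Then $\theta(J',J)=\theta(J,J')^{-1}$.

The map $T'\xi=\overline{T_{J^c,J'^c}\,\bar\xi}$ sends $V_J$ to $V_{J'}$ and satisfies $C_aT'\xi=C_b\xi$. So (1) gives
$$\langle B_bT_{J,J'}\xi,B_b\eta\rangle=-\langle C_aT'\xi,C_a\eta\rangle\qquad(\xi\in V_J,\ \eta\in V_{J'}).$$
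Both $B_b$ and $C_a$ are injective on $V_{J'}$, so their Gram matrices there have positive determinant. Taking determinants gives
$$\theta(J,J')\,\theta(J^c,J'^c)=(-1)^\alpha.\tag{10}$$

We compute the product of $\theta$ around short cycles.

- Around a triangle of sets inside a common $(m+1)$-set, the product is $1$, by the definition of $T$.
- Around a triangle of sets containing a common $(m-1)$-set, the product is $(-1)^\alpha$, by (10) and the previous case.
- Around a square $H13,\ H23,\ H24,\ H14$, the product is $1$. Here $1,2,3,4$ stand for distinct indices outside an $(m-2)$-set $H$, and $Hij=H\cup\{i,j\}$. Indeed, joining all four vertices to $H12$ splits the square into two triangles of each kind.

Now restrict to the sets $J$ that contain exactly one element of each pair $\{2i-1,2i\}$. They form an $m$-dimensional cube, whose cycles are generated by squares as above. So on this cube $\theta(J,J')=g(J')/g(J)$ for some nowhere-zero function $g$.

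By (10), the function $h(J)=g(J)g(J^c)$ is multiplied by $(-1)^\alpha$ along each edge. But $h(J^c)=h(J)$, and $J^c$ is $m$ edges away from $J$. Hence $(-1)^{\alpha m}=1$. Together with (9), this proves Theorem 2. ∎

## 4. Proof of Theorem 3

### 4.1 Two identities for equal-weight designs

Let $X$ be an equal-weight design of any rate, and rescale it by $1/\sqrt2$. Then
$$B_a^*B_b+C_b^*C_a=\delta_{ab}I,$$
so all $B_a$ and $C_a$ are contractions. For square matrices of any size, write $\tau(M)=\operatorname{tr}(M)/r$ and $\|M\|^2=\tau(M^*M)$. Define
$$E_{ab}=C_a^*C_b=\delta_{ab}I-B_b^*B_a,\qquad Z_{ab}=C_aB_b^*+C_bB_a^*,$$
$$N=\sum_aE_{aa},\qquad\Omega=\sum_aC_aC_a^* .$$
Since $C_a=\overline{B_a}$, we have $\tau(E_{aa})=\frac12$. Hence $\tau(N)=\tau(\Omega)=n/2$. Also $\sum_{a,b}\|E_{ab}\|^2=\tau(\Omega^2)$.

Expanding the squares gives the first identity:
$$\begin{aligned}\tfrac12\sum_{a,b}\|Z_{ab}\|^2&=\sum_{a,b}\tau(E_{aa}B_b^*B_b)+\sum_{a,b}\tau(E_{ab}B_a^*B_b)\\&=\tau\bigl(N(nI-N)\bigr)+\frac n2-\tau(\Omega^2).\end{aligned}\tag{11}$$

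Next, use one expression for $E$ in the left factor of a product and the other in the right factor. This gives
$$E_{ab}E_{cd}+E_{ad}E_{cb}=\delta_{cd}E_{ab}+\delta_{bc}E_{ad}-C_a^*Z_{bd}B_c,$$
$$E_{cd}E_{ab}+E_{ad}E_{cb}=\delta_{cd}E_{ab}+\delta_{ad}E_{cb}-B_d^*Z_{ac}^*C_b .$$
Subtracting gives the second identity:
$$[E_{ab},E_{cd}]=\delta_{bc}E_{ad}-\delta_{ad}E_{cb}-C_a^*Z_{bd}B_c+B_d^*Z_{ac}^*C_b.\tag{12}$$

### 4.2 Uniqueness

Suppose now that the rate is maximal. The matrix $E_{aa}$ is the identity on $K_a$ and zero on $L_a$. So $N$ acts on $V_J$ as the scalar $|J|$, and $N(nI-N)=m(n-m)I$.

Since $E_{aa}$ is a projection, $C_a$ is a partial isometry, and $C_aC_a^*=\overline{\Pi_a}$. These projections commute by Section 3.2, so $\Omega$ has integer eigenvalues. Hence $(\Omega-mI)(\Omega-(m+1)I)$ is positive semidefinite, and
$$\tau(\Omega^2)\ge(2m+1)\frac n2-m(m+1)\frac pr=m(n-m)+\frac n2 .$$
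By (11), all $Z_{ab}$ vanish. By (12), the $E_{ab}$ satisfy the commutation relations of $\mathfrak{gl}_n$.

We have $E_{ab}^*=E_{ba}$ and $\overline{E_{ab}}=\delta_{ab}I-E_{ba}$. It follows that
$$\rho(u)=\sum_{a,b}u_{ab}\bigl(E_{ab}-\tfrac12\delta_{ab}I\bigr)\qquad(u\in\mathfrak u(n))$$
is a representation of $\mathfrak u(n)$ by real skew-symmetric matrices. Its complexification is completely reducible, with weight spaces $V_J$. By (9), the weights and their multiplicities depend only on $n$ and $p$.

So the representations attached to $X$ and $X'$ are isomorphic over $\mathbb C$, and hence over $\mathbb R$. Polar decomposition of a real intertwiner gives an orthogonal matrix $O$ with $E'_{ab}=O^TE_{ab}O$ for all $a,b$.

The block matrices $[B_1O,\dots,B_nO]$ and $[B'_1,\dots,B'_n]$ then have the same Gram matrix. Therefore $B'_a=UB_aO$ for all $a$, with a single unitary $U$. ∎

## 5. Proof of Theorem 4

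At rates near $1/2$, identity (11) makes the $Z_{ab}$ small on average, so the $\mathfrak{gl}_n$ relations hold approximately. The next lemma turns this into a dimension bound. Its proof combines the idea of the random access code bound [12] with a form of the quantum union bound [13]. A related problem is studied in [14].

**Lemma 8.** Let $T_1,\dots,T_k$ be $r\times r$ contractions, and put $Y_i=[T_i,T_i^*]$. Then
$$\sqrt{2k\ln r}\ \ge\ \frac14\sum_i\|Y_i\|^2-\frac18\sum_{i<j}\|[T_j,Y_i]\|^2 .$$

*Proof.* Let $S_i^+=(I-\frac12T_i^*T_i)^{1/2}$ and $S_i^-=(I-\frac12T_iT_i^*)^{1/2}$. On the real Hilbert space of Hermitian matrices, with inner product $\tau(MM')$, define
$$\Lambda_i^+(M)=\tfrac12T_iMT_i^*+S_i^+MS_i^+,\qquad\Lambda_i^-(M)=\tfrac12T_i^*MT_i+S_i^-MS_i^- .$$
These maps preserve trace and positive semidefiniteness, and $\Lambda_i^\pm(I)=I\pm\frac12Y_i$.

Their average $\Lambda_i$ is self-adjoint and fixes $I$. Its eigenvalues are nonnegative: the two $S$-terms together are at least $\frac12$, and the two $T$-terms together have operator norm at most $\frac12$. For Hermitian $Y$, expansion gives
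$$\tau\bigl(Y(Y-\Lambda_iY)\bigr)=\tfrac14\bigl(\|[T_i,Y]\|^2+\|[S_i^+,Y]\|^2+\|[S_i^-,Y]\|^2\bigr).\tag{13}$$
In particular, the eigenvalues of $\Lambda_i$ lie in $[0,1]$.

Each $S=S_i^\pm$ has eigenvalues at least $1/\sqrt2$. Working in an eigenbasis of $S$ gives $\sqrt2\,\|[S,Y]\|\le\|[S^2,Y]\|$, and the Leibniz rule gives $\|[S^2,Y]\|\le\|[T_i,Y]\|$. So (13) is at most $\frac12\|[T_i,Y]\|^2$.

For Hermitian $M$, write $Y-\Lambda_iM=(1-\Lambda_i)Y+\Lambda_i(Y-M)$. Convexity of the square, applied in an eigenbasis of $\Lambda_i$, gives
$$\|Y-\Lambda_iM\|^2\le\tfrac12\|[T_i,Y]\|^2+\|Y-M\|^2 .$$
Put $M_i=\Lambda_k\cdots\Lambda_{i+1}Y_i$. Iterating the last inequality gives
$$\|Y_i-M_i\|^2\le\tfrac12\sum_{j>i}\|[T_j,Y_i]\|^2.\tag{14}$$

Let $\sigma_1,\dots,\sigma_k$ be independent uniform signs. The matrix $\omega=\Lambda_k^{\sigma_k}\cdots\Lambda_1^{\sigma_1}(I)$ is positive semidefinite. It satisfies $\tau(\omega)=1$ and $\mathbb E[\sigma_i\omega]=\frac12M_i$. Hence
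$$\mathbb E\,\lambda_{\max}\Bigl(\sum_i\sigma_iY_i\Bigr)\ge\frac12\sum_i\tau(Y_iM_i)\ge\frac14\sum_i\bigl(\|Y_i\|^2-\|Y_i-M_i\|^2\bigr).\tag{15}$$

On the other hand, $-I\le Y_i\le I$. As in [15], apply the Golden–Thompson inequality $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$ to one sign at a time. For $\beta>0$ this gives
$$\mathbb E\operatorname{tr}\exp\Bigl(\beta\sum_i\sigma_iY_i\Bigr)\le r(\cosh\beta)^k\le re^{k\beta^2/2}.$$
By Jensen's inequality and optimization in $\beta$, the left side of (15) is at most $\sqrt{2k\ln r}$. Combining this with (14) proves the lemma. ∎

*Proof of Theorem 4.* Put $\gamma=\varepsilon+1/n$ and $k=\lfloor1/(256\gamma)\rfloor$. We may assume $k\ge1$. Then $\gamma\le1/256$ and $2k\le n$.

By Cauchy–Schwarz, $\tau(\Omega^2)\ge n^2r/(4p)=n^2R/2$. Also $N(nI-N)\le\frac{n^2}4I$ and $\|E_{aa}\|^2\le\tau(E_{aa})=\frac12$. With (11), these give
$$\sum_{a,b}\|Z_{ab}\|^2\le n^2\gamma,\qquad\sum_{a\ne b}\|E_{ab}\|^2\ge\frac{n^2}2\Bigl(\frac12-\gamma\Bigr).\tag{16}$$

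Replace $X$ by $XU$, where $U$ is a Haar-random $n\times n$ unitary matrix. This is again an equal-weight design, so (12) and (16) hold for every $U$. Write $\|M\|_{\rm av}=(\mathbb E\|M\|^2)^{1/2}$. By permutation symmetry, for $a\ne b$,
$$\|Z_{ab}\|_{\rm av}^2\le2\gamma,\qquad 2\|E_{ab}\|_{\rm av}^2\ge\tfrac12-\gamma .$$

The three Pauli matrices are unitarily conjugate. So $E_{aa}-E_{bb}$, $E_{ab}+E_{ba}$ and $\mathrm i(E_{ab}-E_{ba})$ have the same distribution. The parallelogram law then gives
$$\|E_{aa}-E_{bb}\|_{\rm av}^2=2\|E_{ab}\|_{\rm av}^2\ge\tfrac12-\gamma .$$

Take $T_i=E_{2i-1,2i}$ for $1\le i\le k$. By (12), $Y_i$ equals $E_{2i-1,2i-1}-E_{2i,2i}$ plus two error terms, each with $\|\cdot\|_{\rm av}\le\sqrt{2\gamma}$. Hence
$$\|Y_i\|_{\rm av}\ge\sqrt{\tfrac12-\gamma}-2\sqrt{2\gamma}\ge\tfrac12 .$$
For $i\ne j$, (12) bounds both $\|[T_j,T_i]\|_{\rm av}$ and $\|[T_j,T_i^*]\|_{\rm av}$ by $2\sqrt{2\gamma}$. The Leibniz rule gives $\|[T_j,Y_i]\|_{\rm av}\le8\sqrt{2\gamma}$.

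Averaging Lemma 8 over $U$ now yields
$$\sqrt{2k\ln r}\ge\frac k{16}-\frac18\cdot\frac{k^2}2\cdot128\gamma\ge\frac k{32}.$$
So $\ln r\ge k/2^{11}$. Finally $r\le2p$, because $x\mapsto B_1x$ is injective on $\mathbb R^r$. ∎
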